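\documentclass[aps,pre,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\eref}[1]{Eq.~(\ref{#1})}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\arcosh}{arcosh}
\DeclareMathOperator{\erfc}{erfc}

\begin{document}

\title{Universality of the dynamical transition in the relaxation of stochastic processes under resetting}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Under resetting at a constant rate, the steady state spreads outward behind a sharp front. In solvable and self-affine models, the large deviation function has a second order singularity at this front. We prove that this behavior requires neither solvability nor scaling. For an arbitrary process, the front is sharp for most resetting rates whenever the relaxation time is large, and a necessary and sufficient condition on the steady state decides whether the transition is of second order. For Markov processes with bounded jump rates, or with at most extensive entropy production, the transition is never of first order and is of second order for almost every rate. The size of the singularity obeys sharp universal bounds. In any one-dimensional medium, a wide front has an error function profile, with an explicit error bound. For two standard growth models of the Kardar-Parisi-Zhang class we establish the transition in every dimension. For the single-step model in one dimension we obtain the exact front speed, which differs from the Tracy-Widom prediction.
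\end{abstract}

\maketitle

{\em Introduction.}---
Take a stochastic process that spreads without bound, and send it back to its initial condition whenever a Poisson clock of rate $r$ rings. The spreading is then arrested, and the system settles into a non-equilibrium steady state (NESS). Remote regions reach this state much later than nearby ones. Which features of this delayed relaxation are independent of the underlying dynamics?

The question arises in many settings. Resetting is used to model search, restarted algorithms and chemical kinetics~\cite{EM11,EMS20}. It has been applied to growing interfaces~\cite{GMS14} and realized with colloidal particles~\cite{TF20}. In disordered or interacting systems, however, the propagator without resetting is rarely known.

Majumdar, Sabhapandit and Schehr~\cite{MSS} discovered that the NESS occupies a growing core $x<y^*t^{1/\nu}$. They found
\begin{equation}
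P_r(x,t)\sim \exp\bigl[-t\,I(x/t^{1/\nu})\bigr],
\label{ldf}
\end{equation}
with a large deviation function (LDF) $I(y)$ whose second derivative jumps at $y^*$. Their saddle point argument assumes a self-affine propagator with stretched exponential tails, and they suggested that the picture extends to arbitrary processes. The same singularity has since been found for time-integrated observables~\cite{SM22}, for mortal Brownian motion and chains with transient states~\cite{YMS}, and for partial~\cite{DiBello} and threshold~\cite{DMP} resetting. It is absent for L\'evy flights~\cite{DiBello}. Its finite-time rounding has been discussed for Brownian motion~\cite{Gueneau}, and rigorous asymptotics are known for Brownian motion and several families of L\'evy processes~\cite{BGS}. Bressloff showed that the Brownian front can also be located by an accumulation time~\cite{Bressloff}, an approach recently extended to nested resetting~\cite{Britton}. These analyses use an explicit propagator, a scaling form or spectral information about the model.

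The aim of this paper is to prove the existence and the order of the transition without such input. Our results are as follows.

(1) For {\em any} process, the width of the front is at most about the square root of the relaxation time, except for a small set of rates $r$.

(2) For any process, the transition is of second order if and only if the decay exponent of the NESS has a finite nonzero curvature as a function of $r$.

(3) This condition holds for almost every $r$ for Markov processes with bounded rates or at most extensive entropy production. This includes random media in every dimension. Under detailed balance, Brownian motion has the strongest possible singularity.

(4) In one-dimensional media there are no exceptional rates, and the front has a universal profile.

(5) Two standard growth models of the Kardar-Parisi-Zhang (KPZ) class undergo the transition in every dimension, with $\nu=1$ for heights lagging behind the mean.

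Examples in the Discussion show that exceptional rates do occur, and that first order transitions are possible outside the class in (3). The longer proofs are in the Appendix.

{\em Width of the front for an arbitrary process.}---
Let $A$ be an event, such as $\{X\ge x\}$ or the occupation of a given site. Let $p(\tau)$ be its probability at time $\tau$ without resetting. Decomposing over the last reset gives~\cite{EMS20}
\begin{equation}
P_r(A,t)=e^{-rt}p(t)+r\int_0^t d\tau\, e^{-r\tau}p(\tau).
\end{equation}
We write $L(r)=\int_0^\infty d\tau\,e^{-r\tau}p(\tau)$, assumed positive, and
\begin{equation}
N(r)=-\ln P_r(A,\infty)=-\ln[rL(r)].
\end{equation}
In the NESS, given that $A$ occurs, the age $\tau$ (the time since the last reset) has density $f(\tau)=e^{-r\tau}p(\tau)/L(r)$. Let $F$ be its distribution function. The relaxation profile is then
\begin{equation}
R(t)\equiv\frac{P_r(A,t)}{P_r(A,\infty)}=F(t)+\frac{f(t)}{r}.
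\label{R}
\end{equation}
The mean and the variance of the age are
\begin{equation}
t^*=-\partial_r\ln L,\qquad \sigma^2=-\partial_r t^* .
\label{moments}
\end{equation}
The first of these is the accumulation time of Ref.~\cite{Bressloff}.

The term $f/r$ in \eref{R} comes from trajectories that were never reset. To control it, we assume that
\begin{equation}
e^{\kappa\tau}p(\tau)\ \text{is nondecreasing}
\label{H}
\end{equation}
for some $\kappa\ge0$. This holds whenever the process leaves $A$ at a rate at most $\kappa$. It holds with $\kappa=0$ for the tail events of any self-affine process. If (\ref{H}) is dropped, Results 1--3 remain true with $F$ in place of $R$. Note that $F(t)=\int_0^t dt'\,re^{-r(t-t')}R(t')$ is just $R$ averaged over a time $1/r$.

{\bf Result 1.} {\em Let $\theta$ be the step function. For every process and every event,}
\begin{equation}
|R(t)-\theta(t-t^*)|\le\Bigl(3+\frac{2\kappa}{r}\Bigr)\frac{\sigma^2}{(t-t^*)^2}.
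\label{cheb}
\end{equation}
{\em Moreover, for all $T,\eta>0$, the set of rates $r$ at which $t^*\ge T$ and $\sigma>(t^*)^{1/2+\eta}$ has Lebesgue measure at most $T^{-2\eta}/(2\eta)$.}

To see this, put $c=r+\kappa$. Condition (\ref{H}) gives
\begin{equation}
f(t+u)\ge f(t)\,e^{-cu}\qquad(u\ge0).
\label{persist}
\end{equation}
With $a=t-t^*$, it follows that
\[
\sigma^2\ge f(t)\int_0^\infty du\,(a+u)^2e^{-cu}\ge \frac{f(t)a^2}{2c}.
\]
Chebyshev's inequality gives $|F(t)-\theta(a)|\le\sigma^2/a^2$, and the two bounds yield \eref{cheb}. On the exceptional set, \eref{moments} gives $1<-(t^*)^{-1-2\eta}\partial_rt^*$. Since $t^*$ decreases with $r$, the measure of this set is at most $\int_T^\infty du\,u^{-1-2\eta}$, as claimed.

Thus, for bounded $\kappa$, a diverging relaxation time forces an abrupt relaxation at all but a vanishing set of rates. The exponent $1/2$ is optimal, because Brownian motion has $\sigma^2\simeq t^*/(2r)$ at every $r$. L\'evy flights have no front because their $t^*$ stays bounded.

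{\em Order of the transition.}---
We now take a family of events $A_\ell$ whose stationary probability is exponentially small,
\begin{equation}
\lim_{\ell\to\infty}N(r)/\ell=\psi(r)<\infty\qquad(r>0).
\label{psi}
\end{equation}
The constant $\kappa$ may grow with $\ell$, provided $\ln(1+\kappa)=o(\ell)$. Equation~(\ref{psi}) is a mild assumption. The function $-\ln L$ is concave, increasing and at least $\ln r$. Hence any sequence of events with $N(r_0)\to\infty$ at one rate $r_0$ has a subsequence obeying \eref{psi}, with $\ell=N(r_0)$.

The function $\psi$ is concave. Let $w^*$ be its right derivative at $r$, and suppose that $w^*>0$, so that there is a front on the time scale $\ell$. We denote by $S_+(w)$ and $S_-(w)$ the upper and lower limits of $-\ell^{-1}\ln R(\ell w)$.

{\bf Result 2.} {\em (a) One has $S_\pm(w)>0$ for $w<w^*$ and $S_\pm(w)=0$ for $w>w^*$. If $\psi$ is differentiable at $r$, then $R(\ell w)\to1$ for $w>w^*$.}

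{\em (b) Let $0<b<\infty$. The transition is of second order, in the sense that}
\begin{subequations}
\begin{equation}
S_\pm(w^*-\delta)=\frac{\delta^2}{2b}+o(\delta^2)\qquad(\delta\downarrow0),
\label{second}
\end{equation}
{\em if and only if}
\begin{equation}
\psi(r+s)=\psi(r)+w^*s-\frac b2s^2+o(s^2)\quad(s\downarrow0).
\label{expand}
\end{equation}
\end{subequations}

{\em (c) If $\psi$ is strictly concave, the transition is not of first order: $\liminf_{\delta\downarrow0}S_+(w^*-\delta)/\delta=0$.}

A monotone function is differentiable almost everywhere. Therefore \eref{expand} holds for almost every $r$, with some finite $b\ge0$, and only $b>0$ remains to be checked. Call $\psi$ {\em strongly concave} if on each compact interval $\psi(r)+c r^2$ is concave for some $c>0$. Strong concavity thus implies that the transition is never of first order, and is of second order for almost every $r$.

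To recover \eref{ldf}, take an event at distance $x$, with $\ell=x^\nu$ and $x=yt^{1/\nu}$. Then $I(y)=y^\nu[\psi(r)+S(y^{-\nu})]$ and $y^*=(w^*)^{-1/\nu}$. For either choice $S=S_\pm$, \eref{second} becomes
\[
I(y)=\psi(r)\,y^\nu+\tfrac12\Delta I''\,(y-y^*)^2\,\theta(y-y^*)\,[1+o(1)],
\]
where the jump of the second derivative is
\begin{equation}
\Delta I''=\frac{\nu^2w^*}{b\,y^{*2}}=\frac{\nu}{y^*\,\partial_ry^*}.
\label{ehr}
\end{equation}
Like an Ehrenfest relation, this ties the jump to the slope of the phase boundary $y^*(r)$. For diffusion, $y^*=\sqrt{4Dr}$ gives the known value $1/(2D)$. The self-affine models of Ref.~\cite{MSS}, with $x\sim t^\beta$, correspond to the special case $\psi\propto r^{\beta\nu}$.

{\em Markov processes.}---
By \eref{moments}, strong concavity follows from a lower bound on the variance of the age. Consider a Markov jump process on a countable set, with rates $k_{xy}$ and total escape rates at most $K$. Condition (\ref{H}) holds with $\kappa=K$. By the {\em last excursion} we mean the trajectory since the last reset, in the NESS and conditioned on $A$.

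For resetting to a single state, let $\Sigma$ be the mean entropy produced in this excursion:
\begin{subequations}
\begin{equation}
\Sigma=\Bigl\langle\sum_{\text{jumps }x\to y}\ln\frac{k_{xy}}{k_{yx}}-\ln e_Y\Bigr\rangle .
\label{Sig1}
\end{equation}
Here $Y$ is the final state and $e_y$ is the probability that $Y=y$. Alternatively, suppose that detailed balance holds with respect to a measure $\mu$, and that the reset state is drawn from $\mu$ conditioned on a set $B$. If $\mu(A)$ and $\mu(B)$ are finite, we may then take
\begin{equation}
\Sigma=\ln[\mu(A)/\mu(B)].
\label{Sig2}
\end{equation}
\end{subequations}

{\bf Result 3.} {\em For every event and every $r$,}
\begin{equation}
\sigma^2\ge\frac{t^*}{K+r},\qquad
\sigma^2\ge\frac{(t^*)^2}{1+N+\Sigma/2}.
\label{tur}
\end{equation}
{\em The second bound, with \eref{Sig2}, also holds for every reversible Markov process with a strongly continuous semigroup on a separable space $L^2(\mu)$.}

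{\em Assume \eref{psi} with $\psi$ strictly increasing. If $K$ stays bounded, or if $\Sigma/\ell$ is bounded above locally uniformly in $r$, then $\psi$ is strongly concave. The transition is therefore never of first order, and it is of second order for almost every $r$.}

The proof applies the uncertainty relations for first-passage times~\cite{Garrahan,GH,HS,PRR} to the last excursion. The additional step is to show that the conditioning contributes at most $2N$ to the entropy production.

As an application, take a nearest-neighbor walk on $\mathbb Z^d$ whose rates form a stationary random field, bounded away from zero and infinity. No reversibility or independence is assumed. Let $A_\ell$ be the site $\ell\mathbf n$, for a fixed nonzero lattice vector $\mathbf n$. By the strong Markov property, the resolvent satisfies $G(x,x'')\ge rG(x,x')G(x',x'')$. So $-\ln(rG)$ is subadditive, and Kingman's theorem gives \eref{psi} almost surely, as in the usual construction of Lyapunov exponents~\cite{Zerner}. At least $\ell$ jumps are needed to reach $A_\ell$, so $t^*\ge\ell/(K+r)$ by \eref{activity} below. Result 3 thus applies to almost every sample of the medium, in every dimension.

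Equation~(\ref{tur}) also limits the strength of the singularity:
\begin{subequations}
\label{jump}
\begin{align}
\Delta I''&\le\nu^2(K+r)/y^{*2}&&\text{for fixed }K,\label{jumpa}\\
\Delta I''&\le\nu^2I(y^*)/y^{*2}&&\text{if }\Sigma\le o(\ell).\label{jumpb}
\end{align}
\end{subequations}
Both bounds are sharp. A Poisson counter of rate $K$ has $\psi=\ln(1+r/K)$ and attains (\ref{jumpa}). Brownian motion has $I(y^*)=2r$ and attains (\ref{jumpb}). For $\psi\propto r^{\beta\nu}$, \eref{jumpb} reduces to $\beta\nu\le1/2$. For a reversible particle with a subexponential equilibrium weight and dynamical exponent $z=1/\beta$, the inequality $\nu<z$ of Ref.~\cite{MSS} therefore improves to
\begin{equation}
\nu\le z/2 .
\end{equation}

{\em A single particle in an arbitrary one-dimensional medium.}---
On a line we can obtain the whole profile, at every rate. Consider a nonexplosive nearest-neighbor walk on $\mathbb Z$ with arbitrary positive rates, reset to the origin. This includes any potential landscape and any fixed realization of traps or random forces. Let $A$ be the occupation of a site $x>0$.

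{\bf Result 4.} {\em For every $r$ one has $\sigma^2\le2t^*/r$. Whenever $r\sigma>2$,}
\begin{equation}
\sup_{t\ge0}\left|\frac{P_r(x,t)}{P_r(x,\infty)}
-\frac12\erfc\Bigl(\frac{t^*-t}{\sqrt2\,\sigma}\Bigr)\right|\le\frac{6}{r\sigma}.
\label{erf}
\end{equation}
{\em If the rates are bounded and \eref{psi} holds with $\ell=x$, the transition is of second order at every $r$.}

The constant in \eref{erf} does not depend on the medium. For bounded rates, \eref{tur} gives $\sigma\ge\sqrt x/(K+r)$. The error is then at most $6(1+K/r)/\sqrt x$ for all $x>4(1+K/r)^2$.

{\em Fluctuating $(d+1)$-dimensional interfaces.}---
An infinite growing interface has an infinite total jump rate and irreversible moves, so Result 3 does not apply. We treat two standard KPZ models on $\mathbb Z^d$ by another method.

In the {\em single-step} model, the height $H$ is initially $0$ on even sites and $1$ on odd sites. Each local minimum rises by two at unit rate. For $d=1$ this is the exclusion process interface simulated in Ref.~\cite{MSS}. In the {\em restricted solid-on-solid} model~\cite{KK}, the height is initially $0$. Each site rises by one at unit rate, provided that no neighbor is lower.

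The whole interface is reset at rate $r$. We study the lag $X=\overline H-H(0)$ behind the spatially averaged height. In $d=1$, large lags correspond to the right tail of the Tracy-Widom law. Let $v$ be the growth velocity without resetting.

{\bf Result 5.} {\em For both models, every $d\ge1$ and every $r>0$, the front is ballistic. There are a convex function $\phi$ and a speed $y^*\in(0,v)$ such that $-t^{-1}\ln P_r(X\ge yt,t)$ converges to}
\begin{equation}
I(y)=\begin{cases}\psi(r)\,y&\text{for }0<y\le y^*,\\
r+\phi(y)&\text{for }y^*\le y<v.\end{cases}
\label{Ikpz}
\end{equation}
{\em The transition is never of first order, and it is of second order for almost every $r$.}

{\em For the single-step model in $d=1$ it is of second order at every $r$. In this case $v=1/2$ and}
\begin{subequations}
\label{tasep}
\begin{equation}
\phi(y)=\sqrt{2y}-(1-2y)\artanh\sqrt{2y}.
\label{phi}
\end{equation}
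{\em If $q\in(0,1)$ is the solution of $\artanh q-q=r$, then}
\begin{equation}
y^*=\frac{q^2}{2},\quad\psi=2(r+q),\quad\Delta I''=\frac{2}{q(1-q^2)}.
\label{front}
\end{equation}
\end{subequations}

Thus $\nu=1$ in all dimensions, and no knowledge of the KPZ exponents is required. In $d=1$ this confirms the exponent and the order predicted in Ref.~\cite{MSS}, but it corrects the LDF. The front lies at $X\sim t$, beyond the range of the Tracy-Widom tail (see also Ref.~\cite{LMS}). Using that tail amounts to keeping only the leading term $\phi\simeq\frac23(2y)^{3/2}$, which gives $y^*=(3r)^{2/3}/2$. This value is accurate only as $r\to0$. For $r>1/3$ it even exceeds the largest possible speed $1/2$.

{\em Discussion.}---
We have shown that the position, width and order of the relaxation front are all encoded in the dependence of the NESS on $r$. Concavity in $r$ makes the front sharp at most rates. Fluctuations of the age, which Markov dynamics can suppress only at a cost in activity and dissipation, then make the transition second order.

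The qualifications in our statements are necessary. Consider first deterministic motion, $X=t+E$, where $E$ is a unit exponential variable redrawn at each reset. For $A_\ell=\{X\ge\ell\}$ one has $p(\tau)=\min(1,e^{\tau-\ell})$. For $r<1$ this gives $\psi=r$ and $S_\pm(w)=(1-r)(1-w)$ for $w<1$. The transition is of first order, so second order behavior does not extend to all processes.

Consider next a Poisson counter with rate $k$ and step $1/c$, where $(k,c)$ is drawn at each reset from a bounded countable set. For the same events,
\[
P_r(A_\ell,\infty)=\bigl\langle(1+r/k)^{-\lceil c\ell\rceil}\bigr\rangle,
\]
so $\psi(r)=\inf c\ln(1+r/k)$. Take the two equally likely values $(1,1)$ and $(3,2)$, and let $r=3$. Both have the same stationary weight, while their ages concentrate at $\ell/4$ and $\ell/3$. The relaxation then occurs in two steps, with $R\to1/2$ between them.

Alternatively, let $k$ run over a dense subset of $[1,3]$, with $c\ln(1+1/k)=1+(k-2)^4$. The function $c/(k+1)$ has a nonzero slope at $k=2$. Minimizing over $k$ therefore produces a term of order $s^{4/3}$ in $\psi(1+s)$. By Result 2(b), the transition at $r=1$ is not of second order. Hence exceptional rates cannot be removed from Results 1 and 3, even for bounded jump rates.

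For interfaces, we have excluded exceptional rates only in the one-dimensional single-step model. We have not determined the front for heights ahead of the mean.

{\em Appendix.}--- This appendix contains the proofs of Results 2--5.

{\em Criterion for a second order transition.}---
We use the exponential tilting familiar from the G\"artner-Ellis theorem~\cite{DZ}. Integrating \eref{persist} gives $f(t)\le c\,[1-F(t)]$ and $f(t)\le(1+c)F(t+1)$, with $c=r+\kappa$. Hence
\begin{equation}
F(t)\le R(t)\le e^{o(\ell)}F(t+1).
\end{equation}
Put $g(s)=\psi(r+s)-\psi(r)$, so that
\[
\langle e^{-s\tau}\rangle=L(r+s)/L(r)=e^{-\ell g(s)+o(\ell)}.
\]
The Chernoff bound $F(t)\le e^{st}\langle e^{-s\tau}\rangle$ gives
\begin{equation}
S_-(w)\ge g(s)-sw\qquad(s\ge0).
\label{low}
\end{equation}
Now let $g$ be differentiable at $s>0$, which excludes only countably many $s$. Chernoff bounds in both directions show that, at the rate $r+s$, the ratio $\tau/\ell$ tends to $g'(s)$ in probability. The age density at rate $r$ equals the one at rate $r+s$ multiplied by $e^{s\tau}L(r+s)/L(r)$. Integrating it over a small neighborhood of $\tau/\ell=g'(s)$, we get
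\begin{equation}
S_+(w)\le g(s)-sg'(s)\qquad\text{if }g'(s)<w.
\label{up}
\end{equation}

(a) For $w<w^*$, the right side of \eref{low} is positive at small $s$. For $w>w^*$, take $s=0$ in \eref{low} and $s\downarrow0$ in \eref{up}. If $\psi$ is differentiable at $r$, a Chernoff bound with small negative $s$ shows that $1-F(\ell w)$ is exponentially small. So is $f(\ell w)$, and $R(\ell w)\to1$.

(b) Assume \eref{expand}. By concavity, $g'(s)$ lies between the slopes of the chords over $[(1-\epsilon)s,s]$ and $[s,(1+\epsilon)s]$. Hence $g'(s)=w^*-bs+o(s)$. Let $w=w^*-\delta$. Take $s=\delta/b$ in \eref{low}, and $s\sim(1+\epsilon)\delta/b$ in \eref{up}. Up to terms $o(\delta^2)$, this gives
\[
\frac{\delta^2}{2b}\le S_-(w)\le S_+(w)\le(1+\epsilon)^2\frac{\delta^2}{2b}.
\]
Since $\epsilon>0$ is arbitrary, \eref{second} follows.

Conversely, assume \eref{second}. Equation~(\ref{low}) at $w=w^*-bs$ gives $g(s)\le w^*s-bs^2/2+o(s^2)$. For a grid $0=w_0<\dots<w_m=w^*$ we have
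\[
\langle e^{-s\tau}\rangle\le e^{-s\ell w^*}+\sum_{i=1}^{m}e^{-s\ell w_{i-1}}R(\ell w_i).
\]
Letting $\ell\to\infty$ and refining the grid yields
\[
g(s)\ge\min\Bigl\{sw^*,\ \inf_{0<w<w^*}[sw+S_-(w)]\Bigr\}.
\]
By \eref{low}, $S_-$ is bounded away from zero for $w\le w^*-\epsilon$. For small $s$, only a neighborhood of $w^*$ therefore matters. There \eref{second} gives the infimum $w^*s-bs^2/2+o(s^2)$, which proves \eref{expand}.

(c) By strict concavity, $\delta=[w^*-g'(s)]/2$ is positive, and it tends to zero with $s$. Since $g(s)\le sw^*$, \eref{up} gives $S_+(w^*-\delta)\le2s\delta$.

{\em Uncertainty relations for the last excursion.}---
For the process without resetting, define
\begin{align*}
u_x&=\int_0^\infty d\tau\,e^{-r\tau}\Pr(X_\tau=x),\\
h_x&=\int_0^\infty d\tau\,e^{-r\tau}\Pr(X_\tau\in A\,|\,X_0=x).
\end{align*}
Both are at most $1/r$. The last excursion is the process stopped at an independent exponential time and conditioned to stop in $A$. It is a Doob transform: it jumps at the rates $k_{xy}h_y/h_x$ and stops at the rate $\mathbf 1_A(x)/h_x$. By the backward equation, these rates add up to $r+\sum_yk_{xy}$. The initial law is the reset distribution weighted by $h_x/L$.

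The mean number of jumps $x\to y$ and the law of the final state are
\[
Q_{xy}=u_xk_{xy}h_y/L,\qquad e_x=u_x\mathbf 1_A(x)/L .
\]
Counting all jumps and the final stop gives
\begin{equation}
1+\sum_{x,y}Q_{xy}\le(K+r)\,t^* .
\label{activity}
\end{equation}

Let $m_x$ be the mean remaining duration from the state $x$. The conditional expectation of the total duration, given the past, is a square integrable martingale. It changes by $m_y-m_x$ at a jump and by $-m_x$ at the stop. Its quadratic variation gives
\[
\sigma^2\ge\sum_{x,y}Q_{xy}(m_x-m_y)^2+\sum_xe_xm_x^2 .
\]
Telescoping $m$ along the trajectory gives
\[
t^*=\sum_{x,y}Q_{xy}(m_x-m_y)+\sum_xe_xm_x .
\]
This sum converges absolutely, by the two preceding bounds. We group its terms into unordered pairs and apply the Cauchy-Schwarz inequality:
\begin{equation}
(t^*)^2\le\sigma^2(1+\Lambda),\quad
\Lambda=\sum_{\{x,y\}}\frac{(Q_{xy}-Q_{yx})^2}{Q_{xy}+Q_{yx}} .
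\label{cs}
\end{equation}
This is a form of the known first-passage relations~\cite{HS,PRR}. Since $\Lambda\le\sum_{x,y}Q_{xy}$, \eref{activity} gives the first bound in \eref{tur}.

For the second bound, the inequality $2(a-a')^2/(a+a')\le(a-a')\ln(a/a')$ gives
\[
2\Lambda\le\Bigl\langle\sum_{\text{jumps }x\to y}\ln\frac{Q_{xy}}{Q_{yx}}\Bigr\rangle .
\]
The average is well defined, since its negative part is at most $\sum_{x,y}Q_{yx}$. If the excursion can use a one-way transition, then $\Sigma=\infty$ and there is nothing to prove. Otherwise the factors $u$ and $h$ telescope. With $W=\sum_{\text{jumps}}\ln(k_{xy}/k_{yx})$, $u_Y=Le_Y$ and $h_Y\le1/r$, we find
\begin{align}
2\Lambda&\le\Bigl\langle W+\ln\frac{h_Y\,u_{X_0}}{u_Y\,h_{X_0}}\Bigr\rangle\notag\\
&\le\Bigl\langle W-\ln e_Y+\ln\frac{u_{X_0}}{h_{X_0}}\Bigr\rangle+N .
\label{tele}
\end{align}
For a single reset state, $h_{X_0}=L$ and $u_{X_0}\le1/r$. Hence $2\Lambda\le\Sigma+2N$, with $\Sigma$ given by \eref{Sig1}.

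Under detailed balance, $W=\ln(\mu_Y/\mu_{X_0})$, and the invariance of $\mu$ gives $u_x\le\mu_x/[r\mu(B)]$. Jensen's inequality gives $\langle\ln(\mu_Y/e_Y)\rangle\le\ln\mu(A)$ and $\langle\ln(1/h_{X_0})\rangle\le\ln(1/L)$. Thus $2\Lambda\le\Sigma+2N$ again, now with \eref{Sig2}. In both cases \eref{cs} yields the second bound.

For a general reversible semigroup $P_t$, partition the state space into countably many cells of finite measure, compatible with $A$ and $B$. Give the cells the rates $k_{ij}=(\mathbf 1_i,P_\epsilon\mathbf 1_j)_\mu/(\epsilon\mu_i)$ for $i\ne j$. This chain is reversible, and its generator is $\Pi(P_\epsilon-1)\Pi/\epsilon$, where $\Pi$ averages over cells. Refine the partition so that $\Pi\to1$ strongly, and then let $\epsilon\to0$. The semigroups converge strongly to $P_t$, so $p(\tau)$ converges pointwise. By dominated convergence $N$, $t^*$ and $\sigma$ converge too. The second bound does not involve $K$, and so it passes to the limit.

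Finally, the second derivative of $-\ell^{-1}\ln L$ is $-\sigma^2/\ell$. On an interval $[r,r']$, concavity and monotonicity give $t^*/\ell\ge w^*(r')-o(1)$ and $N/\ell\le\psi(r')+o(1)$. Under either hypothesis, \eref{tur} bounds $\sigma^2/\ell$ below by a positive constant on this interval. Hence $\psi$ is strongly concave. Letting $r'\downarrow r$ gives $b\ge w^*/(K+r)$ for fixed $K$. It gives $b\ge(w^*)^2/\psi$ when $\Sigma\le o(\ell)$ locally uniformly in $r$. Together with \eref{ehr} and $I(y^*)=\psi/w^*$, these are the bounds (\ref{jump}).

{\em One-dimensional media.}---
We write the age as a sum of independent variables. The idea goes back to the theory of passage times of birth and death chains~\cite{KM}, and it was used to study their cutoff in Ref.~\cite{DSC}.

Kill the walk when it leaves $[-M,M]$, with $M>x$. Let $\mathcal H$ be minus its generator, and let $D_{i,j}=\det(r+\mathcal H|_{[i,j]})$, with empty determinants equal to one. The matrix $\mathcal H$ is tridiagonal, and a diagonal similarity makes it symmetric and positive definite. Up to a factor independent of $r$, Cramer's rule gives
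\begin{equation}
L(r)\propto\frac{D_{-M,-1}D_{1,M}}{D_{-M,M}}\cdot
\frac{D_{1,x-1}D_{x+1,M}}{D_{1,M}}\cdot\frac1{D_{1,x-1}} .
\label{det}
\end{equation}
In each of the first two fractions, the numerator is obtained from the denominator by deleting one site. The eigenvalues therefore interlace. Each eigenvalue $\lambda$ defines a time $1/(r+\lambda)\le1/r$. The contribution of such a fraction to $L(r+s)/L(r)$ is thus
\[
\prod_{j=1}^n\frac{1+sc_j}{1+sa_j},\qquad
\frac1r\ge a_1\ge c_1\ge\dots\ge a_n\ge c_n=0 .
\]
The third fraction gives $x-1$ factors of the same form, all with $c_j=0$.

The factor $(1+sc)/(1+sa)$ is the Laplace transform of a variable $Z$. With probability $\rho=1-c/a$ it is exponential with mean $a$, and otherwise it is zero. Its first three cumulants are $a-c$, $a^2-c^2$ and $2(a^3-c^3)$. Summing over all factors and using $c\le a\le1/r$, we obtain
\begin{equation}
\sigma^2\le2t^*/r,\qquad0\le-\partial_r\sigma^2\le3\sigma^2/r .
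\label{cum}
\end{equation}

Moreover, ${\rm Var}\,Z\ge\rho a^2$, and so
\[
\langle|Z-\langle Z\rangle|^3\rangle\le\langle Z^3\rangle+\langle Z\rangle^3
\le7\rho a^3\le\frac7r\,{\rm Var}\,Z .
\]
For independent summands, the Berry-Esseen theorem bounds the uniform distance to the Gaussian distribution function by $0.56\,\sigma^{-3}$ times the sum of the third absolute central moments~\cite{Shevtsova}. Hence $F$ is within $4/(r\sigma)$ of the error function in \eref{erf}.

It remains to bound $f$. By interlacing, each of the first two fractions in \eref{det} contributes at most $a_1^2\le1/r^2$ to the variance. If $r\sigma>2$, the third fraction therefore carries a variance of at least $\sigma^2/2$. It describes a sum of independent exponential variables, whose density is log-concave. A log-concave density is bounded by the inverse of its standard deviation~\cite{LV}, and convolution preserves this bound. Thus $f\le\sqrt2/\sigma$, and \eref{R} gives \eref{erf}.

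As $M\to\infty$, $p(\tau)$ increases to its value on $\mathbb Z$. Equations~(\ref{erf}) and (\ref{cum}) then pass to the limit by monotone convergence.

If \eref{psi} holds, \eref{cum} shows that the functions $\sigma^2/\ell$ are locally bounded and equicontinuous in $r$. Hence $\psi$ is twice continuously differentiable. For bounded rates $\sigma^2/\ell\ge(K+r)^{-2}$, so \eref{expand} holds with $b>0$ at every $r$.

{\em Growth models in every dimension.}---
Let $T(\mathbf x,k)$ be the time at which the site $\mathbf x$ leaves the height $k$. The growth rules give
\[
T(\mathbf x,k)=\omega(\mathbf x,k)+\max_{\mathbf x'}T(\mathbf x',k-1),\quad T(\cdot,-1)=0,
\]
with independent unit exponential weights $\omega$. The maximum runs over the neighbors of $\mathbf x$, and also over $\mathbf x$ itself in the restricted solid-on-solid model. Therefore $H(0)\le k$ at time $\tau$ if and only if $T_{k+1}>\tau$, with $k$ even in the single-step model. Here $T_n$ is the largest total weight of a directed path of $n$ sites, with a fixed start and a free end.

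Continuing an optimal path from its endpoint shows that
\[
\Pr(T_{n+m}>a+a')\ge\Pr(T_n>a)\Pr(T_m>a').
\]
By Fekete's lemma, $J(a)=-\lim n^{-1}\ln\Pr(T_n>na)$ exists, and the same inequality makes it convex. Comparison with a single path and a union bound over all paths give, for $a\ge1$,
\begin{equation}
0\le(a-1-\ln a)-J(a)\le\ln(2d+1).
\label{Jb}
\end{equation}
In particular, $J$ is finite and continuous.

Write each weight as $(\xi^2+\xi'^2)/2$, with independent standard Gaussian variables $\xi,\xi'$. Then $\sqrt{2T_n}$ is a maximum of Euclidean norms. It is thus a convex, $1$-Lipschitz function of a Gaussian vector, and its variance is at most one. The mean $\langle T_n\rangle$ is superadditive and is $O(n)$ by the union bound. Hence $T_n/n$ tends in probability to a positive constant, which is $1/v$. Heights are dominated by Poisson counts, so $\overline H=v\tau+o(\tau)$.

Ehrhard's inequality~\cite{Ehrhard} states that, for a convex function $V$ of a Gaussian vector, $\Phi^{-1}(\Pr(V\le u))$ is concave in $u$. Here $\Phi$ is the standard normal distribution function (see Ref.~\cite{PV} for its use in deviation bounds). For $a>1/v$ we have $\Pr(T_n>na)\to0$. Since $\Phi^{-1}(1-\epsilon)\sim\sqrt{2\ln(1/\epsilon)}$, it follows that
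\[
(2n)^{-1/2}\,\Phi^{-1}\bigl(\Pr(T_n\le na)\bigr)\to\sqrt{J(a)} .
\]
Hence $\sqrt{J(a)}$ is a concave function of $\sqrt a$ for $a>1/v$. The square of a nonnegative concave function has a second derivative that is locally bounded above, in the sense of distributions. Since $J$ is also convex, $J'$ exists and is locally Lipschitz on $(1/v,\infty)$.

Now take $A_\ell=\{X\ge\ell\}$. The mean height is deterministic and nondecreasing, so $A_\ell$ persists until the origin grows. Thus (\ref{H}) holds with $\kappa=1$. At time $\tau=w\ell$, the event reads $T_n>w\ell$ with $n=(vw-1)\ell+o(\ell)$. By monotonicity and the continuity of $J$, the quantity $-\ell^{-1}\ln p(w\ell)$ converges, locally uniformly for $w>1/v$, to
\begin{equation}
U(w)=(vw-1)\,J\Bigl(\frac{w}{vw-1}\Bigr).
\end{equation}
The argument of $J$ exceeds $1/v$, so $U$ is convex with a locally Lipschitz derivative.

For $w<1/v$ the event is impossible at large $\ell$. For $|w-1/v|\le\epsilon$, its probability is at most $\Pr(T_{\lceil2v\epsilon\ell\rceil}>(1/v-\epsilon)\ell)$. By \eref{Jb}, the decay rate of this bound tends to $1/v$ as $\epsilon\to0$. Equation~(\ref{Jb}) also gives
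\begin{equation}
U(w)=1/v+\epsilon\ln\epsilon+O(\epsilon),\qquad\epsilon=vw-1\downarrow0.
\label{edge}
\end{equation}
Laplace's method therefore yields
\begin{equation}
\psi(r)=\min_{w>1/v}\,[rw+U(w)].
\label{leg}
\end{equation}

Let $r$ vary in a compact interval. By \eref{edge} and $U\ge0$, the minimizers stay in a compact subset of $(1/v,\infty)$, where $U'$ has some Lipschitz constant $C$. They satisfy $U'(w)=-r$. For $r_1<r_2$, any corresponding minimizers thus obey $w_1-w_2\ge(r_2-r_1)/C$. The one-sided derivatives of $\psi$ are minimizers, so $\psi$ is strictly increasing and strongly concave. Result 2 now gives the order of the transition.

At the finite time $t=\ell/y$, the minimum in \eref{leg} is restricted to $w\le1/y$. By convexity it is attained at the endpoint when $y>y^*=1/w^*$. This gives \eref{Ikpz}, with
\begin{equation}
\phi(y)=y\,U(1/y)=(v-y)\,J\Bigl(\frac1{v-y}\Bigr).
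\label{phigen}
\end{equation}

{\em The single-step model in one dimension.}---
Let $G_m$ be the last passage time between opposite corners of an $m\times m$ square with unit exponential weights. It is known~\cite{Sepp,Johansson} that $G_m/m\to4$, and that for $u\ge4$ the quantity $-m^{-1}\ln\Pr(G_m>mu)$ converges to
\[
\mathcal J(u)=\sqrt{u(u-4)}-4\arcosh(\sqrt u/2).
\]
Since $T_{2m-1}\ge G_m$, we have $J(a)\le\mathcal J(2a)/2$. Conversely, a path counted in $T_n$ has $n$ possible endpoints. Choose the one whose passage time is most likely to exceed $na$, and join its rectangle to an independent mirror image. Both fit in a square of side $n+1$, so
\[
[\Pr(T_n>na)/n]^2\le\Pr(G_{n+1}>2na).
\]
Hence $J(a)=\mathcal J(2a)/2$ for $a\ge2$, and $v=1/2$.

Substituting this into \eref{phigen} gives \eref{phi}. With $q=\sqrt{2y}$, one finds $\phi'=2\artanh q$ and $\phi''=2/[q(1-q^2)]$. The condition $U'(1/y)=-r$ reads $y\phi'-\phi=r$, that is, $\artanh q-q=r$. At its solution, $\psi=\phi'(y^*)$ and $\Delta I''=\phi''(y^*)$, which is \eref{front}.

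\end{document}
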